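\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\R{\mathbb R}
\def\B{\mathbb B}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\sd{\mathsf d}
\def\si{\mathsf i}
\def\st{\mathsf t}
\def\sy{\mathsf y}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sec}

\begin{document}
\title[Sharp lower bounds for the Steklov spectrum]{Sharp lower bounds for the whole Steklov spectrum on pinched manifolds with strictly convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58C40, 58J20}
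\keywords{Steklov eigenvalue problem; Eigenvalue comparison; Curvature pinching; Weitzenb\"ock formula; Index}

\begin{abstract}
Let $M^n$ be a compact Riemannian manifold whose boundary has principal curvatures at least $c>0$. Xiong proved that if $M$ is a rotationally symmetric ball with $\Ric\geq0$, then each Steklov eigenvalue of $M$ is at least the corresponding eigenvalue of the Euclidean ball of radius $1/c$. We prove this comparison, for all eigenvalues and with rigidity, when the symmetry is replaced by a curvature pinching that does not depend on the index of the eigenvalue. It suffices, for example, that $K\leq\Sect\leq(1+\delta)K$ for some $K\geq0$ and a dimensional constant $\delta>0$, or that the curvature operator lie between $0$ and $c^2/(10n^2)$. For surfaces, and for rotationally symmetric balls, nonnegative scalar curvature is enough. The proof counts the low eigenvalues by the index of a weighted operator on differential forms with values in harmonic polynomials.
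\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Curvature assumptions often determine the least possible value of a first eigenvalue. Sharp comparisons for an entire spectrum are much rarer, because they must account for the multiplicities of the model space. In this paper we prove such a comparison for the Steklov problem on curved manifolds without symmetry.

Throughout, $(M^n,g)$ is a connected compact smooth Riemannian manifold with nonempty boundary, $n\geq2$, and $\nu$ is the outward unit normal. We write $II\geq c$ if all principal curvatures of $\pt M$ are at least $c$. The Steklov problem
\begin{equation*}
\begin{cases}
\Delta\varphi=0&\text{ in }M,\\
\pt_\nu\varphi=\sigma\varphi&\text{ on }\pt M
\end{cases}
\end{equation*}
has eigenvalues $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$, repeated according to multiplicity. They are the min--max values of $\int_M|\nabla f|^2dv/\int_{\pt M}f^2da$. Let $N_m$ be the dimension of the space of harmonic polynomials on $\R^n$ of degree less than $m$. For the Euclidean unit ball $\B^n$,
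\begin{equation*}
\sigma_j(\B^n)=m\quad\text{if }N_m\leq j<N_{m+1}.
\end{equation*}

Payne \cite{Pay70} proved $\sigma_1\geq c$ for plane domains with $II\geq c>0$. Escobar extended this to surfaces of nonnegative curvature \cite{Esc97} and conjectured it in all dimensions under $\Ric\geq0$ \cite{Esc99}. Monta\~no \cite{Mon13} treated rotationally symmetric metrics, and Xia and Xiong \cite{XX24} proved the bound under $\Sect\geq0$. Under the Ricci assumption alone it is false \cite{SWW26,GH26}.

For the higher eigenvalues, Xiong \cite[Theorem~2]{Xio22} considered balls with a warped product metric $dr^2+h^2(r)g_{\SS^{n-1}}$, $\Ric\geq0$ and $II\geq c>0$. His result can be written as
\begin{equation}\label{main}
\sigma_j(M)\geq c\,\sigma_j(\B^n)\quad\text{for all }j\geq1.
\end{equation}
See \cite{Xio22,LXZ25} for fourth-order analogues on the same manifolds. For Euclidean domains with $II\geq c$, Z.~Wang \cite{Wan26} recently obtained \eqref{main} for $j<N_4$, that is, $\sigma_{n+1}\geq2c$ and $\sigma_{n(n+3)/2}\geq3c$. Xiong's warped products have $\Sect\geq0$, so these results point to the following statement.

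\begin{conj}\label{conj}
If $\Sect\geq0$ and $II\geq c>0$, then \eqref{main} holds.
\end{conj}

We prove Conjecture~\ref{conj} for $n=2$, and for $n\geq3$ under a pinching condition. Let $\cR$ be the curvature operator on $\bigwedge^2TM$, normalized to be the identity on the unit sphere. Given $K,\Lambda\geq0$, we say that the curvature is \emph{$(K,\Lambda)$-pinched} if
\begin{equation}\label{pinch}
|\cR\xi-K\xi|^2\leq\Lambda\,(\Sect(\xi)-K)\quad\text{for all unit decomposable bivectors }\xi.
\end{equation}
This condition lies between the two usual ones:
\begin{equation*}
K\leq\cR\leq K+\Lambda\quad\Longrightarrow\quad\eqref{pinch}\quad\Longrightarrow\quad K\leq\Sect\leq K+\Lambda.
\end{equation*}
For $n=3$ all three are equivalent. Our main result is the following.

\begin{thm}\label{thm1}
For each $n\geq3$ there is $\delta_n>0$ with the following property. Suppose that $II\geq c>0$ and that the curvature of $M^n$ is $(K,\delta_n(K+c^2))$-pinched for some constant $K\geq0$. Then \eqref{main} holds. Equality holds for some $j\geq1$ if and only if $M$ is isometric to the Euclidean ball of radius $1/c$.
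\end{thm}

The constant $\delta_n$ does not depend on $j$. There is no upper bound on $II$ and no assumption on derivatives of the curvature, so $M$ may be very thin and far from any ball. To our knowledge, on curved manifolds of dimension $n\geq3$ without symmetry, \eqref{main} was previously known only for $j\leq n$, where it is the theorem of \cite{XX24}.

\begin{cor}\label{cor}
Let $n\geq3$ and $II\geq c>0$. The conclusions of Theorem~\ref{thm1} hold in each of the following cases.
\begin{itemize}
\item[(i)] $K\leq\Sect\leq(1+\delta_n')K$ for some $K\geq0$, where $\delta_n'>0$ depends only on $n$. This includes all strictly convex domains in $\SS^n$ and $\R^n$.
\item[(ii)] $0\leq\cR\leq c^2/(10n^2)$.
\item[(iii)] $M$ is a domain in a closed manifold $X^n$ of positive sectional curvature, and $c$ is at least a constant depending only on $X$.
\end{itemize}
\end{cor}

Theorem~\ref{thm1} is deduced from a version with an explicit constant, which allows large curvature near the boundary. Let $\rho=\mathrm{dist}(\cdot,\pt M)$.

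\begin{thm}\label{thm2}
Let $n\geq2$, $II\geq c>0$ and $K\geq0$. Suppose that the curvature at each $x\in M$ is $(K,\Lambda(x))$-pinched, where $\Lambda$ is a continuous function with
\begin{equation*}
\Lambda\rho\leq\frac{c}{10n^2}.
\end{equation*}
Then the conclusions of Theorem~\ref{thm1} hold.
\end{thm}

In two situations a conformal change removes every upper curvature bound.

\begin{thm}\label{thm3}
Suppose that $M$ has nonnegative scalar curvature and $II\geq c>0$. Assume that $n=2$, or that $g$ is conformal to a flat metric which agrees with $g$ along $\pt M$. Then the conclusions of Theorem~\ref{thm1} hold.
\end{thm}

Every warped product ball satisfies the conformal assumption. Thus Theorem~\ref{thm3} contains Xiong's theorem, with Ricci curvature weakened to scalar curvature.

Let us describe the proof. Take $c=1$. We must show that at most $N_m$ eigenvalues lie below $m$. The harmonic polynomials of degree less than $m$ on the tangent spaces form a bundle $E$ of rank $N_m$. We construct a first-order operator from odd to even $E$-valued forms, of index $-N_m$. A weighted Weitzenb\"ock formula shows that it is injective, and that every function in its range has weighted Rayleigh quotient at least $m$. A limit of the weights turns this quotient into the Steklov quotient.

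Several ingredients have earlier sources. The concave weight built from $\rho$ is due to Xia and Xiong \cite{XX24}. Consecutive powers of a concave weight appear in Nguyen's variance inequalities \cite{Ngu14}, and Wang \cite{Wan26} applied them to derivatives of Steklov eigenfunctions. The duality step is H\"ormander's $L^2$ method \cite{Hor65}. On flat space our differential is of the type used in the Bernstein--Gelfand--Gelfand construction; see \cite{AH21}. The relation between sectional curvature and the Weitzenb\"ock term on symmetric tensors is explained by Bettiol and Mendes \cite{BM22}. Lin, Wang and Xu \cite{LWX26} used first-order operators to compare all Laplace eigenvalues on positively curved two-spheres.

Section~\ref{sec2} contains the weight function and the algebra of polynomial forms. Theorem~\ref{thm2} is proved in Section~\ref{sec3}. In Section~\ref{sec4} we derive the other results and indicate what remains open. The Weitzenb\"ock formula is computed in the Appendix.

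\section{Preliminaries}\label{sec2}

\subsection{The weight function}

Assume $\Sect\geq K\geq0$ and $II\geq1$. Let $\Theta$ solve $\Theta''+K\Theta=0$ with $\Theta(0)=1$ and $\Theta'(0)=-1$. By \cite{Kas83} (see also \cite{Li14}), $\max\rho$ does not exceed the first zero of $\Theta$. In particular $\max\rho\leq1$, and equality holds only if $M$ is isometric to $\B^n$. Set
\begin{equation*}
V=\int_0^\rho\Theta(t)\,dt.
\end{equation*}
Then $0<V\leq\rho$ in the interior, and $V=\rho-\rho^2/2$ if $K=0$.

\begin{lem}\label{lem-W}
For small $\tau>0$ there are smooth positive functions $W_\tau$ on $M$, converging uniformly to $V$ as $\tau\to0$, such that
\begin{equation}\label{hess}
\nabla^2W_\tau\leq-(1+KW_\tau)g,
\end{equation}
and $W_\tau=(1+2\tau)V+e^{-1/\tau^2}$ outside the $\tau$-neighbourhood of the cut locus of $\pt M$. Moreover, $M$ is diffeomorphic to a ball.
\end{lem}
\begin{proof}
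Kasue's Hessian comparison theorem \cite[Theorem~2.31]{Kas82} gives
\begin{equation*}
\nabla^2V\leq\Theta'(\rho)g=-(1+KV)g,
\end{equation*}
in the sense of second differences along geodesics at points of the cut locus. Riemannian convolution preserves a constant upper Hessian bound on compact sets, up to an arbitrarily small error \cite{GW79}. Apply this on finitely many small balls on which $1+KV$ is almost constant. Away from the cut locus the convolutions converge to $V$ in $C^2$, so they can be glued to $V$ by a cutoff function, exactly as in \cite[Proposition~3.3]{XX24}. We obtain a smooth $V_\tau\geq0$, equal to $V$ outside the $\tau$-neighbourhood of the cut locus, with
\begin{equation*}
|V_\tau-V|\leq\tau,\qquad\nabla^2V_\tau\leq-(1-\tau+KV_\tau)g.
\end{equation*}
Then $W_\tau=(1+2\tau)V_\tau+e^{-1/\tau^2}$ satisfies \eqref{hess} as soon as $Ke^{-1/\tau^2}\leq\tau-2\tau^2$.

The boundary is a regular level set of $W_\tau$, and all critical points are nondegenerate maxima. Since $M$ is connected, it is a ball by Morse theory.
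\end{proof}

Writing $W=W_\tau$, we define for integers $q\geq0$
\begin{equation}\label{weights}
w_q=\frac{W^{\tau+q-1}}{\Gamma(\tau+q)},\qquad\text{so that}\qquad w_{q+1}=\frac{Ww_q}{\tau+q},\quad\nabla w_{q+1}=w_q\nabla W.
\end{equation}
For every continuous function $u$ on $M$,
\begin{equation}\label{limit}
\int_Muw_0\,dv\to\int_{\pt M}u\,da,\qquad\int_Muw_1\,dv\to\int_Mu\,dv\qquad(\tau\to0).
\end{equation}
The second limit is dominated convergence. For the first, note that $w_0\to0$ uniformly away from $\pt M$. Near $\pt M$ use the coarea formula for $W$: we have $|\nabla V|=1$ on $\pt M$, and for each $t>0$ the measure $s^{\tau-1}ds/\Gamma(\tau)$ on $[e^{-1/\tau^2},t]$ has mass $(t^\tau-e^{-1/\tau})/\Gamma(\tau+1)\to1$.

\subsection{Forms with polynomial coefficients}

Give the polynomials in $y\in\R^n$ the Fischer inner product, in which distinct monomials are orthogonal and $|y^\alpha|^2=\alpha!$. Then $\pt_i=\pt/\pt y_i$ is adjoint to multiplication by $y_i$. On homogeneous harmonic polynomials of a fixed degree, this product is a positive multiple of the product of $L^2(\SS^{n-1})$; see \cite[Chapter~5]{ABR01}.

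Let $\ve_i$ and $\iota_i$ be exterior and interior multiplication by the basis vector $e_i$. On forms with polynomial coefficients define
\begin{equation*}
\sd=\sum_i\ve_i\pt_i,\qquad\si=\sum_iy_i\iota_i,\qquad\st=\sum_i\iota_i\pt_i,\qquad\sy=\sum_iy_i\ve_i.
\end{equation*}
Then $\si$ is adjoint to $\sd$, and $\sy$ is adjoint to $\st$. On $p$-forms with homogeneous coefficients of degree $k$,
\begin{equation}\label{comm}
\sd\si+\si\sd=k+p,\qquad\st\sy+\sy\st=n+k-p,\qquad\sd\sy+\sy\sd=0,
\end{equation}
and $\sum_i|\pt_i\omega|^2=k|\omega|^2$.

Let $\cH^{p,k}$ be the space of such forms with harmonic coefficients, and let $\Pi$ be the orthogonal projection onto forms with harmonic coefficients. If $\omega\in\cH^{p,k}$ and $k\geq1$, then $\Delta_y\si\omega=2\st\omega$, and hence $\si\omega=\Pi\si\omega+|y|^2\st\omega/(n+2k-2)$. With \eqref{comm} this gives
\begin{equation}\label{norms}
|\sd\omega|^2+|\Pi\si\omega|^2+\frac{2|\st\omega|^2}{n+2k-2}=(k+p)|\omega|^2.
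\end{equation}

The subspace $\sd\cH^{0,k+1}\subset\cH^{1,k}$ corresponds to the trace-free symmetric tensors. For $\omega\in\cH^{1,k}$, let $\omega^\perp$ be the component orthogonal to it. For $P\in\cH^{0,k+1}$ we have $|\sd P|^2=(k+1)|P|^2$ and $\st\sd P=0$. Therefore
\begin{equation}\label{perp}
|\Pi\si\omega|^2=(k+1)(|\omega|^2-|\omega^\perp|^2),\qquad|\st\omega|^2\leq(n+k-1)|\omega^\perp|^2.
\end{equation}

These constructions are $O(n)$-invariant. They define bundles $\cH^{p,k}$ over $M$, carrying the Levi-Civita connection, and parallel maps between them.

\subsection{The curvature terms}

A bivector $\xi$ acts on $\cH^{p,k}$ by commuting skew-symmetric operators $A(\xi)$ and $C(\xi)$, where
\begin{equation*}
A(e_i\wedge e_l)=\ve_i\iota_l-\ve_l\iota_i,\qquad C(e_i\wedge e_l)=y_i\pt_l-y_l\pt_i.
\end{equation*}
The sum $L(\xi)=A(\xi)+C(\xi)$ commutes with $\sd$, and the curvature of $\cH^{p,k}$ is $R(e_i,e_l)=L(\cR(e_i\wedge e_l))$. Let $\{\xi_a\}$ be an orthonormal basis of bivectors and let $I_a$ be the adjoint of $\xi_a\wedge\cdot$. On $\cH^{p,k}$ we have the standard identities
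\begin{equation}\label{casimir}
\begin{gathered}
\sum_a|A(\xi_a)\omega|^2=p(n-p)|\omega|^2,\qquad\sum_a|C(\xi_a)\omega|^2=k(k+n-2)|\omega|^2,\\
\sum_a|I_a\omega|^2=\binom p2|\omega|^2.
\end{gathered}
\end{equation}

Put $d=\sum_i\ve_i\nabla_i$ and $\delta=-\sum_i\iota_i\nabla_i$. The Weitzenb\"ock term and the square of $d$ are
\begin{equation}\label{WF}
\begin{split}
\cW&=\sum_{i,l}\ve_i\iota_lR(e_l,e_i)=-\sum_aA(\xi_a)L(\cR\xi_a),\\
F&=d^2=\sum_a\xi_a\wedge C(\cR\xi_a)=\sum_a\xi_a\wedge L(\cR\xi_a).
\end{split}
\end{equation}
The last equality is the first Bianchi identity. Taking an eigenbasis of $\cR$ shows that $\cW$ is symmetric. For $k=0$ we have $F=0$, and $\cW=\Ric$ on $\cH^{1,0}$.

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

By scaling we assume $c=1$. Fix an integer $m\geq1$. We shall prove that $\sigma_{N_m}\geq m$, with equality only for $\B^n$. This implies the theorem. Let $W=W_\tau$ be given by Lemma~\ref{lem-W}. Since $V\leq\rho$, we may take $\tau$ so small that
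\begin{equation}\label{small}
\tau\leq\frac1{4m},\qquad4n^2\Lambda W\leq\frac12.
\end{equation}

\subsection{A first-order operator and its index}

Let $E=\bigoplus_{k=0}^{m-1}\cH^{0,k}$, a bundle of rank $N_m$. An $E$-valued form $\omega$ has components $\omega^{p,k}$ in $\cH^{p,k}$, $0\leq k<m$; we put $\omega^{p,m}=0$. We use the weighted norm
\begin{equation*}
\|\omega\|^2=\sum_{p,k}\int_Mw_{p+k}|\omega^{p,k}|^2dv
\end{equation*}
and denote its inner product by $(\cdot,\cdot)$. Set
\begin{equation*}
b_k=\sqrt{\frac mk-1},\qquad1\leq k\leq m.
\end{equation*}
On $\cH^{p,k}$ define $\theta_i=b_k\pt_i$ and $\theta=b_k\sd$, both being zero for $k=0$. Since $\theta$ preserves $p+k$, its adjoint is the pointwise adjoint $\theta^*=b_{k+1}\Pi\si$. This is also correct for $k=m-1$, because $b_m=0$. By \eqref{weights}, on forms with $\iota_\nu\omega=0$ along $\pt M$ the adjoint of $d$ is
\begin{equation}\label{dstar}
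d^*\omega^{p,k}=\frac{W}{\tau+p+k-1}\,\delta\omega^{p,k}-\iota_{\nabla W}\omega^{p,k},\qquad p\geq1.
\end{equation}
Let
\begin{equation*}
D=d-\theta,\qquad\cD=D+D^*.
\end{equation*}
Since $d\theta+\theta d=0$ and $\theta^2=0$, we have $D^2=F$. We regard $\cD$ as a map from the space $H^1_{\rm odd}$ of $H^1$ forms with $p$ odd and $\iota_\nu\omega=0$ to the space $L^2_{\rm even}$ of $L^2$ forms with $p$ even.

\begin{prop}\label{prop-index}
The operator $\cD:H^1_{\rm odd}\to L^2_{\rm even}$ is Fredholm of index $-N_m$.
\end{prop}
\begin{proof}
As $M$ is a ball, a global orthonormal frame trivializes each $\cH^{0,k}$. Let $d_0$ be the componentwise exterior derivative in this trivialization, with its maximal domain. It defines a Hilbert complex whose cohomology is $\R^{N_m}$ in degree zero and vanishes in the other degrees.

The weights are smooth and positive up to the boundary. So they change neither this cohomology nor the domain of the adjoint $d_0^*$. By the Hodge theory of absolute boundary conditions \cite{BL92,Sch95}, the operator $d_0+d_0^*$ is self-adjoint on the $H^1$ forms with $\iota_\nu\omega=0$, it has compact resolvent, and its kernel is isomorphic to the cohomology. Its odd-to-even part therefore has index $-N_m$. Finally, $\cD-(d_0+d_0^*)$ has order zero, so it is compact from $H^1$ to $L^2$.
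\end{proof}

\subsection{Two pointwise inequalities}

For $\omega\in\cH^{p,k}$ with $k<m$ define
\begin{equation}\label{defA}
\cA(\omega)=p|\omega|^2+|\theta\omega|^2+|\theta^*\omega|^2-\sum_i|\theta_i\omega|^2.
\end{equation}

\begin{lem}\label{lem-A}
If $k=0$, then $\cA(\omega)=mp|\omega|^2$. If $k\geq1$, then
\begin{equation*}
\cA(\omega)\geq
\begin{cases}
|\omega^\perp|^2-\dfrac{b_k^2|\st\omega|^2}{n+k-1},&p=1,\\[2mm]
(p-1)|\omega|^2,&p\geq3.
\end{cases}
\end{equation*}
\end{lem}
\begin{proof}
For $k=0$ we have $|\theta^*\omega|^2=(m-1)p|\omega|^2$, which gives the claim. Let $k\geq1$ and $T=2|\st\omega|^2/(n+2k-2)$. Eliminating $|\sd\omega|^2$ by \eqref{norms}, we get
\begin{equation*}
\cA(\omega)=\frac{mp}{k}|\omega|^2-\frac{m}{k(k+1)}|\Pi\si\omega|^2-b_k^2T.
\end{equation*}
For $p=1$ this equals $(1+b_k^2)|\omega^\perp|^2-b_k^2T$ by \eqref{perp}. The claim follows from the inequality in \eqref{perp} and $n+2k-2\geq n+k-1$.

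For $p\geq3$ we use $|\Pi\si\omega|^2\leq(k+p)|\omega|^2-T$ and obtain
\begin{equation*}
\cA(\omega)\geq(p-1)(1+b_{k+1}^2)|\omega|^2-b_{k+1}^2T.
\end{equation*}
By \eqref{comm}, $|\st\omega|^2\leq(n+k-p)|\omega|^2$. Hence $T\leq2|\omega|^2\leq(p-1)|\omega|^2$.
\end{proof}

For $k\geq1$ the form $\cA$ vanishes on $\sd\cH^{0,k+1}$, so it cannot absorb any curvature error there. The next lemma shows that no such error occurs. It is also important that the error on the other components is only linear in $k$.

\begin{lem}\label{lem-R}
Suppose that the curvature at a point is $(K,\Lambda)$-pinched. Fix $k\geq0$, and for odd $p$ let $v_p\in\cH^{p,k}$ and $\gamma_p\in[1,\sqrt2]$. Put $z_1=v_1^\perp$ and $z_p=v_p$ for $p\geq3$. Then
\begin{multline*}
\sum_{p\ \rm odd}\Big(Kp(p+k)|v_p|^2+\la\cW v_p,v_p\ra+2\gamma_p\la Fv_p,v_{p+2}\ra\Big)\\
\geq-4n^2\Lambda(k+1)\sum_{p\ \rm odd}p|z_p|^2.
\end{multline*}
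\end{lem}
\begin{proof}
Write $\cR=K\,\mathrm{Id}+\cR'$, and accordingly $\cW=K\cW_1+\cW'$ and $F=KF_1+F'$. Both summands of $\cR$ satisfy the Bianchi identity.

\textbf{Step 1}: the constant curvature part. From \eqref{WF} and \eqref{comm},
\begin{equation*}
\cW_1=p(n-p)-p+\sd\si-\sy\st,\qquad F_1=\sy\sd=-\sd\sy.
\end{equation*}
Using \eqref{comm} again, we find
\begin{gather*}
p(p+k)|v_p|^2+\la\cW_1v_p,v_p\ra=(p-1)(n+k)|v_p|^2+|\si v_p|^2+|\sy v_p|^2,\\
2\gamma_p\la F_1v_p,v_{p+2}\ra=-2\gamma_p\la\sy v_p,\si v_{p+2}\ra\geq-|\sy v_p|^2-2|\si v_{p+2}|^2.
\end{gather*}
Since $|\si v_p|^2\leq(k+p)|v_p|^2\leq(n+k)|v_p|^2$, the sum of these terms over odd $p$ is nonnegative.

\textbf{Step 2}: the terms of $\cR'$ that involve the symmetric part. Write $v_1=\sd P+z_1$ with $P\in\cH^{0,k+1}$. We have $L(\xi)\sd P=\sd C(\xi)P$ and $\si A(\xi)\sd P=C(\xi)P$, so
\begin{equation*}
Q:=\la\cW'\sd P,\sd P\ra=\sum_a\la C(\cR'\xi_a)P,C(\xi_a)P\ra.
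\end{equation*}
The harmonic polynomial $C(\xi)P$ has the value $\la\xi,\zeta(y)\ra$ at $y$, where $\zeta(y)=y\wedge\nabla P(y)$ is decomposable. Hence, for a constant $\kappa>0$ depending on $n$ and $k$,
\begin{equation*}
Q=\kappa\int_{\SS^{n-1}}\la\cR'\zeta,\zeta\ra,\qquad\sum_a|L(\cR'\xi_a)\sd P|^2=(k+1)\kappa\int_{\SS^{n-1}}|\cR'\zeta|^2.
\end{equation*}
By \eqref{pinch}, $Q\geq0$ and the second quantity is at most $(k+1)\Lambda Q$. Put $Y_a=A(\xi_a)z_1+\gamma_1I_az_3$. The terms containing $P$ add up to
\begin{equation*}
Q+2\sum_a\la L(\cR'\xi_a)\sd P,Y_a\ra\geq-(k+1)\Lambda\sum_a|Y_a|^2.
\end{equation*}
By \eqref{casimir},
\begin{equation*}
\sum_a|Y_a|^2\leq2(n-1)|z_1|^2+12|z_3|^2\leq n^2(|z_1|^2+3|z_3|^2).
\end{equation*}

\textbf{Step 3}: the remaining terms. By \eqref{pinch}, $|\cR'\xi|\leq\Lambda|\xi|$ for decomposable $\xi$. Every bivector is a sum of at most $n/2$ orthogonal decomposable ones, so the operator norm satisfies $|\cR'|\leq n\Lambda/2$. From \eqref{casimir} and $k(k+n-2)\leq n(k+1)^2$ we obtain
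\begin{align*}
|\la\cW'z_p,z_p\ra|&\leq2pn(k+1)|\cR'|\,|z_p|^2,\\
2\gamma_p|\la F'z_p,z_{p+2}\ra|&\leq(p+2)\sqrt n\,(k+1)|\cR'|\,(|z_p|^2+|z_{p+2}|^2).
\end{align*}
The sum of these terms over odd $p$ is at most
\begin{equation*}
6n(k+1)|\cR'|\sum_pp|z_p|^2\leq3n^2\Lambda(k+1)\sum_pp|z_p|^2.
\end{equation*}
Adding the three steps proves the lemma.
\end{proof}

\subsection{The main estimate}

For an $E$-valued form $\omega$ put
\begin{equation}\label{defG}
G^{p,k}=\sum_i|\nabla_i\omega^{p,k}-\theta_i\omega^{p,k+1}|^2.
\end{equation}

\begin{prop}\label{prop-main}
Let $\omega\in H^1_{\rm odd}$ and $\alpha=\omega^{1,0}$. Then
\begin{equation}\label{key}
\begin{split}
\|\cD\omega\|^2\geq{}&m\|\alpha\|^2+\int_Mw_2\Ric(\alpha,\alpha)\,dv\\
&+\frac1{4m}\sum_k\int_Mw_{k+2}G^{1,k}dv+\frac12\sum_{p\geq3}\sum_k\|\omega^{p,k}\|^2.
\end{split}
\end{equation}
Consequently $\cD$ is injective, and its range has codimension $N_m$ in $L^2_{\rm even}$.
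\end{prop}
\begin{proof}
By density we may assume that $\omega$ is smooth. Write $q=p+k$. Proposition~\ref{prop-A} in the Appendix, \eqref{hess} and $II\geq0$ give
\begin{equation}\label{start}
\begin{split}
\|\cD\omega\|^2\geq\sum_{p,k}\int_M\Big[&w_{q+1}\Big(G^{p,k}+\frac{|\delta\omega^{p,k}|^2}{\tau+q-1}\Big)+w_q\cA(\omega^{p,k})\\
&+pKWw_q|\omega^{p,k}|^2+w_{q+1}\la\cW\omega^{p,k},\omega^{p,k}\ra\\
&+2w_{q+2}\la F\omega^{p,k},\omega^{p+2,k}\ra\Big]dv.
\end{split}
\end{equation}

We first estimate the last two lines. For fixed $k\geq1$ apply Lemma~\ref{lem-R} with
\begin{equation*}
v_p=\sqrt{w_{q+1}}\,\omega^{p,k},\qquad\gamma_p=\frac{w_{q+2}}{\sqrt{w_{q+1}w_{q+3}}}=\sqrt{\frac{\tau+q+2}{\tau+q+1}}.
\end{equation*}
Note that $Ww_q\geq(p+k)w_{q+1}\geq(k+1)w_{q+1}$. By \eqref{small}, these lines, summed over $p$, are at least
\begin{equation}\label{loss}
-\frac12w_{k+1}|(\omega^{1,k})^\perp|^2-\frac12\sum_{p\geq3}p\,w_{p+k}|\omega^{p,k}|^2.
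\end{equation}
For $k=0$ we have $F=0$. There we keep the term $w_2\Ric(\alpha,\alpha)$ and apply the lemma with $v_1=0$. The loss is again \eqref{loss}, whose first term is now zero.

For $p\geq3$, Lemma~\ref{lem-A} and \eqref{loss} leave the coefficient $p-1-p/2\geq1/2$ in front of $\|\omega^{p,k}\|^2$. Also $\cA(\alpha)=m|\alpha|^2$.

It remains to treat $p=1$ and $k\geq1$. Since
\begin{equation*}
\sum_i\iota_i(\nabla_i\omega^{1,k-1}-\theta_i\omega^{1,k})=-\delta\omega^{1,k-1}-b_k\st\omega^{1,k},
\end{equation*}
the Cauchy--Schwarz inequality gives
\begin{equation*}
G^{1,k-1}+\frac{|\delta\omega^{1,k-1}|^2}{\tau+k-1}\geq\frac{|\delta\omega^{1,k-1}+b_k\st\omega^{1,k}|^2}{n}+\frac{|\delta\omega^{1,k-1}|^2}{\tau+k-1}\geq\frac{b_k^2|\st\omega^{1,k}|^2}{n+k-1+\tau}.
\end{equation*}
In \eqref{start} the left side carries the weight $w_{k+1}$, as does $\cA(\omega^{1,k})$. We reserve the fraction $1/(4m)$ of it for \eqref{key}. Because $\tau\leq1/(4m)$, the rest is at least
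\begin{equation*}
\Big(1-\frac1{2m}\Big)\frac{b_k^2|\st\omega^{1,k}|^2}{n+k-1}.
\end{equation*}
Adding $\cA(\omega^{1,k})$ and using Lemma~\ref{lem-A}, \eqref{perp} and $b_k^2\leq m$, we obtain at least
\begin{equation*}
|(\omega^{1,k})^\perp|^2-\frac{b_k^2|\st\omega^{1,k}|^2}{2m(n+k-1)}\geq\frac12|(\omega^{1,k})^\perp|^2.
\end{equation*}
This absorbs the first term of \eqref{loss} and proves \eqref{key}.

If $\cD\omega=0$, then $\alpha$, all $G^{1,k}$ and all components with $p\geq3$ vanish. Thus $b_{k+1}\pt_i\omega^{1,k+1}=\nabla_i\omega^{1,k}$, where $b_{k+1}>0$ for $k+1<m$. Induction on $k$ gives $\omega=0$. The codimension of the range now follows from Proposition~\ref{prop-index}.
\end{proof}

\subsection{Proof of the inequality}

Let $\mathcal E$ be the span of the Steklov eigenfunctions $\varphi_0,\dots,\varphi_{N_m}$. We view its elements as sections of $\cH^{0,0}$. Since $\dim\mathcal E=N_m+1$, Proposition~\ref{prop-main} provides, for each small $\tau$, a function $f_\tau\in\mathcal E$ and a form $\omega_\tau\in H^1_{\rm odd}$ with
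\begin{equation*}
\cD\omega_\tau=f_\tau,\qquad\int_{\pt M}f_\tau^2\,da=1.
\end{equation*}
Put $\alpha_\tau=\omega_\tau^{1,0}$. The $(0,0)$-component of the equation is $d^*\alpha_\tau=f_\tau$, so $(df_\tau,\alpha_\tau)=\|f_\tau\|^2$. Expanding the square and using \eqref{key}, we get
\begin{equation}\label{deficit}
\|df_\tau-m\alpha_\tau\|^2+\int_Mw_2\Big(m\Ric(\alpha_\tau,\alpha_\tau)+\frac14G_\tau^{1,0}\Big)dv\leq\|df_\tau\|^2-m\|f_\tau\|^2.
\end{equation}
The space $\mathcal E$ is finite-dimensional, so along a sequence $\tau\to0$ the functions $f_\tau$ converge smoothly to some $f\in\mathcal E$ with $\int_{\pt M}f^2da=1$. By \eqref{limit}, the right side of \eqref{deficit} tends to $\int_M|\nabla f|^2dv-m$. The left side is nonnegative. Therefore
\begin{equation}\label{final}
m\leq\int_M|\nabla f|^2dv\leq\sigma_{N_m}.
\end{equation}

\subsection{The equality case}

Assume $\sigma_{N_m}=m$. By \eqref{final}, $f$ is an eigenfunction with eigenvalue $m$, and the left side of \eqref{deficit} tends to zero. In the interior, $w_1\to1$ and $w_2\to V$ locally uniformly. Hence
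\begin{equation}\label{conv}
m\alpha_\tau\to df,\qquad\nabla_i\alpha_\tau-b_1\pt_i\omega_\tau^{1,1}\to0\qquad\text{in }L^2_{\rm loc},
\end{equation}
and $\Ric(\nabla f,\nabla f)=0$. As $f$ is not constant, $K=0$ and $\Ric(\nabla f,\cdot)=0$.

We claim that, in the interior and away from the cut locus,
\begin{equation}\label{euler}
\nabla^2f(\nabla V,\cdot)=-(m-1)\,df.
\end{equation}
If $m=1$, then \eqref{conv} gives $\nabla^2f=0$. If $m\geq2$, it gives $mb_1\omega_\tau^{1,1}\to\sum_iy_i\nabla_idf$ in the sense of distributions. The $(0,1)$-component of $\cD\omega_\tau=f_\tau$ reads
\begin{equation*}
\frac{W_\tau}{\tau+1}\,\delta\omega_\tau^{1,1}-\iota_{\nabla W_\tau}\omega_\tau^{1,1}=b_1\si\alpha_\tau.
\end{equation*}
Multiply by $mb_1$ and let $\tau\to0$. Away from the cut locus $W_\tau\to V$ locally smoothly. The first term disappears in the limit, since $\mathrm{div}\,\nabla^2f=d\Delta f+\Ric(\nabla f,\cdot)=0$. As $b_1^2=m-1$, we obtain \eqref{euler}.

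For $x\in\pt M$ let $\gamma_x(t)=\exp_x(-t\nu)$. Up to the cut distance of $x$, the function $\psi(t)=f(\gamma_x(t))$ satisfies $(1-t)\psi''=-(m-1)\psi'$ by \eqref{euler}, and $\psi'(0)=-m\psi(0)$. Thus
\begin{equation}\label{radial}
f(\gamma_x(t))=(1-t)^mf(x).
\end{equation}

Now let $x$ be a maximum point of $f|_{\pt M}$, so that $f(x)>0$, and let $t_0$ be its cut distance. By \eqref{radial}, $\nabla f=\psi'\gamma_x'$ along $\gamma_x|_{[0,t_0]}$. Suppose $t_0<1$. Then $\psi'(t_0)\neq0$, and there are two cases.

\textbf{Case 1}: a second minimizing normal geodesic $\gamma_{\tilde x}$ reaches $\gamma_x(t_0)$. By \eqref{radial}, $\tilde x$ is also a maximum point. At the common endpoint, $\nabla f$ then equals both $\psi'(t_0)\gamma_x'(t_0)$ and $\psi'(t_0)\gamma_{\tilde x}'(t_0)$. So the two geodesics coincide, a contradiction.

\textbf{Case 2}: $\gamma_x(t_0)$ is a focal point. Choose a curve $x(s)$ in $\pt M$ with $x(0)=x$ such that the Jacobi field $J=\pt_s\gamma_{x(s)}|_{s=0}$ satisfies $J(t_0)=0$ and $J'(t_0)\neq0$. For $t<t_0$, differentiating \eqref{radial} twice in $s$ gives
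\begin{equation*}
\nabla^2f(J,J)-\psi'\la J',J\ra=(1-t)^m\frac{d^2}{ds^2}\Big|_{s=0}f(x(s)).
\end{equation*}
Letting $t\to t_0$ shows that the right side vanishes identically. Differentiating the left side at $t_0$ then yields $\psi'(t_0)|J'(t_0)|^2=0$, again a contradiction.

Hence $\max\rho=1$, and $M$ is isometric to $\B^n$ by \cite{Kas83,Li14}. The converse is clear. This proves Theorem~\ref{thm2}.\qed

\section{Proofs of Theorems~\ref{thm1} and \ref{thm3}}\label{sec4}

\subsection{A non-sharp bound}

Let $\rho_0=\max\rho$. When $K\rho_0$ is large compared with $c$, a rough estimate is already better than \eqref{main}.

\begin{lem}\label{lem-rough}
For $n\geq3$ there is $\kappa_n>0$ such that, if $\Sect\geq K>0$ and $\pt M$ is strictly convex, then
\begin{equation*}
\sigma_j(M)\geq\kappa_nK\rho_0\,\sigma_j(\B^n),\qquad j\geq1.
\end{equation*}
\end{lem}
\begin{proof}
Scale so that $K=1$. Constants $C$ and $C_1$ depend only on $n$. Shortest paths in $M$ are geodesics, so $M$ has diameter at most $\pi$. The boundary is connected by Lemma~\ref{lem-W}, and it has sectional curvature at least $1$ by the Gauss equation.

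We first show that every Lipschitz function $u$ satisfies
\begin{equation}\label{trace}
\rho_0\int_{\pt M}u^2da\leq\int_M\big(nu^2+2\pi|u||\nabla u|\big)dv.
\end{equation}
Use polar coordinates at a point $o$ with $\rho(o)=\rho_0$, and let $\mathcal J(t,\vartheta)\,dt\,d\vartheta$ be the volume element. Every boundary point is the end of a minimizing geodesic $\gamma:[0,r]\to M$ from $o$. Since $\rho$ is concave along geodesics \cite[Theorem~1.10]{CG72}, we have $\la\gamma'(r),\nu\ra\geq\rho_0/r$. So the map sending the initial direction $\vartheta$ to the boundary point has Jacobian at most $r\mathcal J(r,\vartheta)/\rho_0$. Bishop's inequality $t\pt_t\mathcal J\leq(n-1)\mathcal J$ gives
\begin{equation*}
u^2r\mathcal J\big|_{t=r}=\int_0^r\pt_t(u^2t\mathcal J)\,dt\leq\int_0^r\big(nu^2+2\pi|u||\nabla u|\big)\mathcal J\,dt.
\end{equation*}
Integrating over these directions and using the area formula proves \eqref{trace}.

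For $0<s\leq4$ choose a maximal set $x_1,\dots,x_N\in\pt M$ that is $s$-separated for the distance of $M$. It is also $s$-separated in $\pt M$, so $N\leq C_1s^{1-n}$ by volume comparison on $\pt M$. For $s=4$ we have $N=1$. By volume doubling in $M$, each point lies in at most $C$ of the balls $B(x_l,4s)$.

Suppose that $f$ has mean zero on each $B(x_l,2s)$. The segment inequality \cite[Theorem~2.11]{CC96}, which applies because $M$ is geodesically convex, gives
\begin{equation*}
\int_{B(x_l,2s)}f^2dv\leq Cs^2\int_{B(x_l,4s)}|\nabla f|^2dv.
\end{equation*}
Apply \eqref{trace} to $\chi_lf$, where $\chi_l$ is a $(1/s)$-Lipschitz cutoff equal to $1$ on $B(x_l,s)$ and to $0$ outside $B(x_l,2s)$. Summing over $l$ yields
\begin{equation*}
\rho_0\int_{\pt M}f^2da\leq Cs\int_M|\nabla f|^2dv.
\end{equation*}
We imposed $N$ linear conditions on $f$, so $\sigma_N\geq\rho_0/(Cs)$. Given $j\geq1$, take $s=\min\{4,(C_1/j)^{1/(n-1)}\}$. Then $N\leq j$, and hence $\sigma_j\geq C^{-1}\rho_0j^{1/(n-1)}$. Since $\sigma_j(\B^n)\leq Cj^{1/(n-1)}$, the lemma follows.
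\end{proof}

\subsection{Proofs of Theorem~\ref{thm1} and Corollary~\ref{cor}}

Set
\begin{equation*}
\delta_n=\frac{1}{10n^2(1+\kappa_n^{-1})}.
\end{equation*}
If $\kappa_nK\rho_0>c$, then Lemma~\ref{lem-rough} gives \eqref{main} with strict inequality. Otherwise, since $\rho_0\leq1/c$,
\begin{equation*}
\delta_n(K+c^2)\rho\leq\delta_n(\kappa_n^{-1}+1)c=\frac{c}{10n^2},
\end{equation*}
and Theorem~\ref{thm2} applies. This proves Theorem~\ref{thm1}.

In case (i) of the corollary, polarization gives $|\cR-K\,\mathrm{Id}|\leq C_n\delta_n'K$ for a dimensional constant $C_n$. Put $K'=(1-C_n\delta_n')K$. If $\delta_n'$ is small enough, then $K'\leq\cR\leq(1+\delta_n)K'$, and Theorem~\ref{thm1} applies. Case (ii) is Theorem~\ref{thm2} with $K=0$, because $\rho\leq1/c$. In case (iii), the curvature of $X$ is $(0,\Lambda)$-pinched with $\Lambda=\max|\cR\xi|^2/\Sect(\xi)$, the maximum being over unit decomposable bivectors. So Theorem~\ref{thm2} applies when $c^2\geq10n^2\Lambda$.\qed

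\subsection{Proof of Theorem~\ref{thm3}}

Write $g=e^{2u}g_0$, where $g_0$ is flat and $u=0$ on $\pt M$. For $n=2$ this is always possible: take the solution of $-\Delta_gu=K_g$ with zero boundary values, where $K_g$ is the Gaussian curvature.

Nonnegative scalar curvature means that $u$ (if $n=2$) or $e^{(n-2)u/2}$ (if $n\geq3$) is $g_0$-superharmonic. Hence $u\geq0$ in $M$ and $\pt_\nu u\leq0$ on $\pt M$. The principal curvatures for $g$ are those for $g_0$ plus $\pt_\nu u$, so $II\geq c$ also holds for $g_0$. The two metrics have the same boundary measure, and
\begin{equation*}
\int_M|\nabla f|_g^2\,dv_g=\int_Me^{(n-2)u}|\nabla f|^2_{g_0}dv_{g_0}\geq\int_M|\nabla f|_{g_0}^2dv_{g_0}.
\end{equation*}
Theorem~\ref{thm2} with $K=\Lambda=0$ now gives
\begin{equation*}
\sigma_j(M,g)\geq\sigma_j(M,g_0)\geq c\,\sigma_j(\B^n).
\end{equation*}
If equality holds for some $j\geq1$, then $(M,g_0)$ is the ball of radius $1/c$. This forces $\pt_\nu u=0$, and so $u=0$ by the Hopf lemma.\qed

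For a warped product ball $[0,R]\times\SS^{n-1}$ one can take $g_0=ds^2+s^2g_{\SS^{n-1}}$ with $s(r)=h(R)\exp(-\int_r^Rdt/h(t))$. Then $g=(h/s)^2g_0$, and the factor equals $1$ at $r=R$.

\subsection{Discussion on the remaining case}

For $n\geq3$, Conjecture~\ref{conj} remains open without pinching. Beyond the bound $\Sect\geq K$, condition \eqref{pinch} enters our argument only through Steps~2 and 3 of Lemma~\ref{lem-R}. The assumption $\Sect\geq0$ gives the right sign on symmetric tensors. The curvature terms involving the other components have no sign, and we absorb them by the concavity of $W$. We do not know whether an upper curvature bound is necessary for \eqref{main}.

\section*{Appendix}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove the identity used in Proposition~\ref{prop-main}. For a symmetric $2$-tensor $S$, write $S[\omega]=\sum_{i,l}S_{il}\la\iota_i\omega,\iota_l\omega\ra$. Thus $g[\omega]=p|\omega|^2$ for a $p$-form, and $S\geq0$ implies $S[\omega]\geq0$.

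\begin{prop}\label{prop-A}
Let $\omega$ be a smooth $E$-valued form with only odd degrees $p$, and with $\iota_\nu\omega=0$ on $\pt M$. With $q=p+k$ and the notation \eqref{defA} and \eqref{defG},
\begin{align*}
\|\cD\omega\|^2=\sum_{p,k}\bigg\{&\int_Mw_{q+1}\Big(G^{p,k}+\frac{|\delta\omega^{p,k}|^2}{\tau+q-1}+\la\cW\omega^{p,k},\omega^{p,k}\ra\Big)dv\\
&+\int_Mw_q\Big(\cA(\omega^{p,k})-(g+\nabla^2W)[\omega^{p,k}]\Big)dv\\
&+2\int_Mw_{q+2}\la F\omega^{p,k},\omega^{p+2,k}\ra dv+\int_{\pt M}w_{q+1}II[\omega^{p,k}]\,da\bigg\}.
\end{align*}
\end{prop}
\begin{proof}
First fix one component $\eta=\omega^{p,k}$, and put $\beta=\iota_{\nabla W}\eta$. Define a vector field $Z$ by
\begin{equation*}
Z_l=\sum_i\la\iota_i\eta,\iota_l\nabla_i\eta\ra+\la\iota_l\eta,\delta\eta\ra.
\end{equation*}
Since $|d\eta|^2=|\nabla\eta|^2-\sum_{i,l}\la\iota_i\nabla_l\eta,\iota_l\nabla_i\eta\ra$, we have
\begin{equation*}
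\mathrm{div}\,Z=|\nabla\eta|^2-|d\eta|^2-|\delta\eta|^2+\la\cW\eta,\eta\ra.
\end{equation*}
Differentiating $\iota_\nu\eta=0$ along the boundary gives $\la Z,\nu\ra=-II[\eta]$. Moreover,
\begin{equation*}
\la Z,\nabla W\ra=\sum_i\la\iota_i\eta,\nabla_i\beta\ra-\nabla^2W[\eta]+\la\beta,\delta\eta\ra.
\end{equation*}
Integrating by parts twice and using \eqref{weights}, we obtain
\begin{align*}
\int_Mw_{q+1}\,\mathrm{div}\,Z+\int_{\pt M}w_{q+1}II[\eta]&=-\int_Mw_q\la Z,\nabla W\ra\\
&=\int_M\Big(w_{q-1}|\beta|^2-2w_q\la\beta,\delta\eta\ra+w_q\nabla^2W[\eta]\Big).
\end{align*}
On the other hand, by \eqref{dstar},
\begin{equation*}
w_{q-1}|d^*\eta|^2=\Big(1+\frac1{\tau+q-1}\Big)w_{q+1}|\delta\eta|^2-2w_q\la\beta,\delta\eta\ra+w_{q-1}|\beta|^2.
\end{equation*}
Combining these formulas yields
\begin{equation}\label{A1}
\begin{split}
\|d\eta\|^2+\|d^*\eta\|^2={}&\int_Mw_{q+1}\Big(|\nabla\eta|^2+\frac{|\delta\eta|^2}{\tau+q-1}+\la\cW\eta,\eta\ra\Big)\\
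&-\int_Mw_q\nabla^2W[\eta]+\int_{\pt M}w_{q+1}II[\eta].
\end{split}
\end{equation}

Next put $\omega^p=\sum_k\omega^{p,k}$. The map $\theta^*=\sum_i\iota_i\theta_i^*$ is parallel, where $\theta_i^*$ is the pointwise adjoint of $\theta_i$. Hence $\theta^*d+d\theta^*=\sum_i\theta_i^*\nabla_i$, and
\begin{equation*}
(d\omega^p,\theta\omega^p)+(d^*\omega^p,\theta^*\omega^p)=\sum_{k,i}\int_Mw_{q+1}\la\nabla_i\omega^{p,k},\theta_i\omega^{p,k+1}\ra.
\end{equation*}
Completing the square gives
\begin{equation}\label{A2}
\begin{split}
\|D\omega^p\|^2+\|D^*\omega^p\|^2=\sum_k\bigg\{&\|d\omega^{p,k}\|^2+\|d^*\omega^{p,k}\|^2\\
&+\int_Mw_{q+1}\big(G^{p,k}-|\nabla\omega^{p,k}|^2\big)\\
&+\int_Mw_q\big(\cA(\omega^{p,k})-p|\omega^{p,k}|^2\big)\bigg\}.
\end{split}
\end{equation}

Finally, $D^2=F$ and $\iota_\nu\omega^{p+2}=0$ imply
\begin{equation*}
\|\cD\omega\|^2=\sum_p\Big(\|D\omega^p\|^2+\|D^*\omega^p\|^2+2(F\omega^p,\omega^{p+2})\Big).
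\end{equation*}
Substituting \eqref{A1} and \eqref{A2} proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH21} D.~N. Arnold and K.~Hu, \emph{Complexes from complexes}, Found. Comput. Math. \textbf{21} (2021), 1739--1774.

\bibitem{ABR01} S.~Axler, P.~Bourdon and W.~Ramey, \emph{Harmonic function theory}, 2nd ed., Graduate Texts in Mathematics 137, Springer, 2001.

\bibitem{BM22} R.~G. Bettiol and R.~A.~E. Mendes, \emph{Sectional curvature and Weitzenb\"ock formulae}, Indiana Univ. Math. J. \textbf{71} (2022), 1209--1242.

\bibitem{BL92} J.~Br\"uning and M.~Lesch, \emph{Hilbert complexes}, J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem{CC96} J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.

\bibitem{CG72} J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972), 413--443.

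\bibitem{Esc97} J.~F. Escobar, \emph{The geometry of the first non-zero Stekloff eigenvalue}, J. Funct. Anal. \textbf{150} (1997), 544--556.

\bibitem{Esc99} J.~F. Escobar, \emph{An isoperimetric inequality and the first Steklov eigenvalue}, J. Funct. Anal. \textbf{165} (1999), 101--116.

\bibitem{GH26} A.~Girouard and T.~H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214.

\bibitem{GW79} R.~E. Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 47--84.

\bibitem{Hor65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Kas82} A.~Kasue, \emph{A Laplacian comparison theorem and function theoretic properties of a complete Riemannian manifold}, Japan. J. Math. \textbf{8} (1982), 309--341.

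\bibitem{Kas83} A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983), 117--131.

\bibitem{Li14} M.~M.-C. Li, \emph{A sharp comparison theorem for compact manifolds with mean convex boundary}, J. Geom. Anal. \textbf{24} (2014), 1490--1496.

\bibitem{LWX26} S.~Lin, H.~Wang and G.~Xu, \emph{Eigenvalues on spheres}, arXiv:2607.11544.

\bibitem{LXZ25} Z.~Lv, C.~Xiong and Y.~Zou, \emph{Scaling inequalities for Steklov eigenvalues in space forms and sharp eigenvalue estimates on warped product manifolds}, arXiv:2512.22885.

\bibitem{Mon13} O.~A. Monta\~no, \emph{The Stekloff problem for rotationally invariant metrics on the ball}, Rev. Colombiana Mat. \textbf{47} (2013), 181--190.

\bibitem{Ngu14} V.~H. Nguyen, \emph{Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem}, J. Funct. Anal. \textbf{266} (2014), 931--955.

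\bibitem{Pay70} L.~E. Payne, \emph{Some isoperimetric inequalities for harmonic functions}, SIAM J. Math. Anal. \textbf{1} (1970), 354--359.

\bibitem{Sch95} G.~Schwarz, \emph{Hodge decomposition---a method for solving boundary value problems}, Lecture Notes in Mathematics 1607, Springer, 1995.

\bibitem{SWW26} J.~Sun, L.~Wang and T.~Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem{Wan26} Z.~Wang, \emph{Sharp Steklov bounds and quantitative rigidity of convex domains}, arXiv:2612.27131.

\bibitem{XX24} C.~Xia and C.~Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024), 759--778; arXiv:1907.07340.

\bibitem{Xio22} C.~Xiong, \emph{On the spectra of three Steklov eigenvalue problems on warped product manifolds}, J. Geom. Anal. \textbf{32} (2022), Paper No.~153; arXiv:1902.00656.

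\end{thebibliography}

\end{document}
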